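\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp clique counts under one or several degree norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chao, Dong, Shen, and Yang found the leading term of the maximum number of $t$-cliques in a graph whose degree sequence has bounded $\ell^p$-norm. We determine this maximum exactly for $0<p\le1$. For $1<p\le t-1$ we determine its second term, which undergoes a phase transition when $p<t-1$. We also prove that every graph can be replaced by a disjoint union of cliques which has asymptotically at least as many $t$-cliques and no larger $\ell^p$-norm, simultaneously for all $1\le p\le\infty$. This asymptotically solves the two-norm problem of Chao, Dong, Shen, and Yang for all exponents in $[1,\infty]$.
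\end{abstract}

\section{Introduction}

\paragraph{Background.}
How many cliques can a graph have if its degrees are small? The Kruskal--Katona theorem \cite{kruskal,katona} gives the answer when the degree sum is bounded. Chase \cite{chase}, proving a conjecture of Gan, Loh, and Sudakov, gave the answer when the order and the maximum degree are bounded. Degree powers interpolate between these two kinds of restriction.

Fix an integer $t\ge3$, and let $k_t(G)$ count the $t$-cliques of a finite simple graph $G$. For $p>0$ put
\[
S_p(G)=\sum_{v\in V(G)}\deg(v)^p,\qquad \|\bm d(G)\|_p=S_p(G)^{1/p},\qquad M_p(B)=\max\{k_t(G):S_p(G)\le B\},
\]
and let $\|\bm d(G)\|_\infty$ be the maximum degree. Our starting point is the main theorem of \cite{cdsy}.

\begin{theorem}[Chao--Dong--Shen--Yang]\label{thm:cdsy}
If $0<p\le t-1$ and $B=u(u-1)^p$ for a real $u\ge t$, then $M_p(B)\le\binom ut$. If $p>t-1$, then $M_p(B)\le B\max_s\binom st/\bigl(s(s-1)^p\bigr)$, where $s\ge t$ ranges over integers.
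\end{theorem}

The same paper treats graphs of given order and also hypergraphs. Hou and Zhao \cite{hz} later treated hypergraphs of given order. All these results concern a single norm.

Disjoint copies of the best $K_s$ attain the second bound of Theorem~\ref{thm:cdsy} up to an additive constant. The first bound is attained by $K_u$ when $u$ is an integer. In between, it can exceed $k_t(K_{\lfloor u\rfloor})$ by a quantity of order $u^{t-1}$.

\begin{question}\label{q:one}
For $p\le t-1$, what is $M_p(B)$ when $B$ lies between $S_p(K_n)$ and $S_p(K_{n+1})$?
\end{question}

The next problem is proposed at the end of \cite{cdsy}. As in Theorem~\ref{thm:cdsy}, we impose the constraints as upper bounds. The case $(p,q)=(1,\infty)$ was raised by Kirsch and Radcliffe \cite{kr} and solved exactly by Chakraborti and Chen \cite{cc}.

\begin{question}\label{q:two}
How large can $k_t(G)$ be if both $\|\bm d(G)\|_p$ and $\|\bm d(G)\|_q$ are bounded?
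\end{question}

\paragraph{Main results for one norm.}
Write $m=\binom n2+a$ with $0\le a<n$. The \emph{colex graph} $L_m$ consists of $K_n$ and one further vertex joined to $a$ of its vertices. Thus
\[
S_p(L_m)=an^p+(n-a)(n-1)^p+a^p,\qquad k_t(L_m)=\binom nt+\binom a{t-1}.
\]

\begin{theorem}\label{thm:exact}
Let $0<p\le1$ and $B\ge0$. Then $M_p(B)=k_t(L_m)$, where $m$ is the largest integer with $S_p(L_m)\le B$.
\end{theorem}

For $p\le1/2$ this already follows from the Kruskal--Katona theorem and results of Linial and Rozenman \cite{lr} and Ismailescu and Stefanica \cite{is}. We obtain the whole range from an entropy inequality of Cambie and Mazzamurro \cite{cm}. The next theorem shows in particular that the statement is false for every $1<p\le t-1$.

\begin{theorem}\label{thm:second}
Fix $1<p\le t-1$. Let $n$ be the largest integer with $n(n-1)^p\le B$, put $R=B-n(n-1)^p$, and define the real $a\ge0$ by $pn^{p-1}a+a^p=R$. As $R\to\infty$, uniformly in $n$,
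\[
M_p(B)=\binom nt+(1+o(1))\max\biggl\{\frac{a^{t-1}}{(t-1)!},\ \frac{R^{t/(p+1)}}{t!}\biggr\}.
\]
\end{theorem}

The two terms come from spending the remainder $R$ on one vertex attached to $K_n$, or on a separate clique. For $p<t-1$, the separate clique wins when $R\ll n^\gamma$ and the attached vertex wins when $R\gg n^\gamma$, where
\[
\gamma=\frac{(t-1)(p^2-1)}{p(t-1)-1}\in(0,p).
\]
For comparison, Theorem~\ref{thm:cdsy} gives the second term $(1+o(1))\frac{Rn^{t-1-p}}{(p+1)(t-1)!}$. For $p<t-1$ this has the wrong order when $a=o(n)$, and the wrong constant when $a/n$ tends to a limit in $(0,1)$.

\paragraph{Main results for several norms.}
Our answer to Question~\ref{q:two} allows any number of constraints.

\begin{theorem}\label{thm:all}
There is a constant $c_t$ with the following property. For every graph $G$ there is a disjoint union of cliques $H$ such that
\[
\|\bm d(H)\|_p\le\|\bm d(G)\|_p\ \text{ for all }1\le p\le\infty,
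\qquad
k_t(H)\ge k_t(G)-c_t\,k_t(G)^{1-\frac1{t+1}}.
\]
Moreover, either the orders of the cliques of $H$ differ by at most one, or they are all equal except for one smaller clique.
\end{theorem}

So under any family of upper bounds on norms with exponents in $[1,\infty]$, the maximum of $k_t$ is attained by such a graph $H$, up to a factor that tends to $1$ as the maximum grows. For two exponents on opposite sides of $t-1$ we also have a bound with no error term.

\begin{theorem}\label{thm:two}
Let $1\le p\le t-1\le q<\infty$, let $h$ be a positive integer, and let $0\le r<u$ be reals. If
\[
S_p(G)\le hu^{p+1}+r^{p+1}\quad\text{and}\quad S_q(G)\le hu^{q+1}+r^{q+1},
\]
then $k_t(G)\le(hu^t+r^t)/t!$.
\end{theorem}

The graph $hK_{\lfloor u\rfloor}\cup K_{\lfloor r\rfloor}$ attains this up to a factor $1-O(1/u)$. For example, if $S_1(G)\le5n^2$ and $S_3(G)\le17n^4$, then $6k_3(G)\le9n^3$, and $K_{2n}\cup K_n$ shows that $9$ is optimal. Theorem~\ref{thm:cdsy} gives the constant $\sqrt{125}$ here, and the estimate $6k_3\le S_2\le\sqrt{S_1S_3}$ gives $\sqrt{85}$.

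\paragraph{Proof overview.}
A sign-change lemma compares the power sums of an arbitrary sequence with those of an almost constant one. Applied to degrees, it gives Theorem~\ref{thm:exact}. For Theorems~\ref{thm:all} and~\ref{thm:two} we apply it to the absolute values of the adjacency eigenvalues, which play the role of clique orders. For Theorem~\ref{thm:second}, entropy locates an almost complete subgraph on about $n$ vertices, and we then compare what each deviation from $K_n$ costs with the number of cliques it creates.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} contains two analytic lemmas. Sections~\ref{sec:exact} and~\ref{sec:second} address Question~\ref{q:one}, and Section~\ref{sec:several} addresses Question~\ref{q:two}. Section~\ref{sec:remarks} records what remains open.

\section{Power sum preliminaries}\label{sec:prelim}

Logarithms are natural. The first lemma is an instance of the classical method of counting sign changes. Sequences of the form $(u,\dots,u,r)$ are known to be extremal in comparisons of this type; see Harremo\"es and Tops\o e \cite{ht}.

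\begin{lemma}\label{lem:sign}
Let $X,Y$ be finite multisets of positive reals, and let $0<y_1\le y_2$. Suppose that every element of $Y$ equals $y_1$ or $y_2$, except possibly for one smaller element, and that no element of $X$ lies in $(y_1,y_2)$. Let $\alpha,\beta>0$ and put
\[
\mathcal E=\sum_{x\in X}x^\beta\log x-\sum_{y\in Y}y^\beta\log y.
\]
If $\sum x^\beta=\sum y^\beta$ and $(\alpha-\beta)\mathcal E\ge0$, then $\sum x^\alpha\ge\sum y^\alpha$.
\end{lemma}

\begin{proof}
For $z>0$ let $F(z)=|\{x\in X:x>z\}|-|\{y\in Y:y>z\}|$. Then
\[
\sum x^\alpha-\sum y^\alpha=\alpha\int_0^\infty z^{\alpha-1}F\,dz,\qquad
\int_0^\infty z^{\beta-1}F\,dz=0,\qquad
\mathcal E=\beta\int_0^\infty z^{\beta-1}F\log z\,dz.
\]
We may assume that $F$ is negative somewhere. Let $z_1<z_2$ be the infimum and the supremum of $\{z:F(z)<0\}$.

We claim that $F\le0$ on $(z_1,z_2)$. Suppose that $z<z'<z''$ and $F(z),F(z'')<0$. Then $z''<y_2$. If $z'\ge y_1$, we have $F(z')=F(z'')<0$. If $z'<y_1$, at most one element of $Y$ lies in $(z,z']$, so $F(z')\le F(z)+1\le0$. This proves the claim.

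Suppose that $z_1>0$, and let $b_0+b_1\log z$ agree with $z^{\alpha-\beta}$ at $z_1$ and $z_2$. The coefficient $b_1$ has the sign of $\alpha-\beta$. Since $z^{\alpha-\beta}$ is convex in $\log z$, we have $(z^{\alpha-\beta}-b_0-b_1\log z)F(z)\ge0$ for all $z$. Hence $\int z^{\alpha-1}F\,dz\ge b_1\mathcal E/\beta\ge0$.

If $z_1=0$, then $(\log z-\log z_2)F(z)$ is nonnegative, and positive on an interval. So $\mathcal E>0$ and $\alpha\ge\beta$. Now $(z^{\alpha-\beta}-z_2^{\alpha-\beta})F(z)\ge0$, which again gives $\int z^{\alpha-1}F\,dz\ge0$.
\end{proof}

The first inequality below is the usual count of closed walks (see, for example, \cite{rivin}). The second is a special case of Russo's Hausdorff--Young inequality for integral operators \cite{russo}. We include a proof.

\begin{lemma}\label{lem:spectral}
If $\lambda_1,\lambda_2,\dots$ are the adjacency eigenvalues of $G$, and $1\le p<\infty$, then
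\[
t!\,k_t(G)\le\sum_i|\lambda_i|^t,\qquad \sum_i|\lambda_i|^{p+1}\le S_p(G).
\]
In particular, $t!\,k_t(G)\le S_p(G)^{t/(p+1)}$ when $1\le p\le t-1$.
\end{lemma}

\begin{proof}
Each ordered $t$-clique gives a closed walk of length $t$, which proves the first inequality.

For the second, discard isolated vertices and assume that $E=\sum|\lambda_i|^{p+1}>0$. Let $A=\sum\lambda_iP_i$ be the adjacency matrix, with mutually orthogonal rank-one projections $P_i$, and let $\Delta$ be the diagonal matrix of degrees. On the strip $0\le\operatorname{Re}z\le1$ define
\[
w(z)=\frac{(p+1)z-2}4,\qquad A_z=\Delta^{w(z)}A\Delta^{w(z)},\qquad
U_z=\sum_{\lambda_i\ne0}\sgn(\lambda_i)|\lambda_i|^{(p+1)(1-z/2)}P_i.
\]
The function $g(z)=\tr(A_zU_z)$ is analytic and bounded on the strip.

If $\operatorname{Re}z=0$, then $A_z$ equals $\Delta^{-1/2}A\Delta^{-1/2}$ up to unitary factors. That matrix is symmetric and similar to a stochastic matrix, so its operator norm is $1$. Thus $|g(z)|\le E$. If $\operatorname{Re}z=1$, the squared Frobenius norm of $U_z$ is $E$, and that of $A_z$ is
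\[
\sum_{xy\in E(G)}2\bigl(\deg(x)\deg(y)\bigr)^{(p-1)/2}\le\sum_{xy\in E(G)}\bigl(\deg(x)^{p-1}+\deg(y)^{p-1}\bigr)=S_p(G).
\]
Thus $|g(z)|\le(E\,S_p(G))^{1/2}$. At $\theta=2/(p+1)$ we have $g(\theta)=E$. The three-lines theorem gives $E\le E^{1-\theta}(E\,S_p(G))^{\theta/2}$, so $E\le S_p(G)$. The last assertion follows from $\|\lambda\|_t\le\|\lambda\|_{p+1}$.
\end{proof}

\section{The maximum number of \texorpdfstring{$t$}{t}-cliques for \texorpdfstring{$p\le1$}{p at most 1}}\label{sec:exact}

We use two known facts about a graph $G$ with $m$ edges. The Kruskal--Katona theorem gives $k_t(G)\le k_t(L_m)$. The main theorem of \cite{cm} states, with $0\log0=0$, that
\begin{equation}\label{eq:cm}
\sum_{v\in V(G)}\deg(v)\log\deg(v)\le\sum_{v\in V(L_m)}\deg(v)\log\deg(v).
\end{equation}

\begin{proposition}\label{prop:colex}
If $G$ has $m$ edges and $0<p\le1$, then $S_p(G)\ge S_p(L_m)$.
\end{proposition}

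\begin{proof}
Assume $m=\binom n2+a\ge1$, where $0\le a<n$. Let $X$ and $Y$ be the multisets of positive degrees of $G$ and $L_m$. Apply Lemma~\ref{lem:sign} with $y_1=n-1$, $y_2=n$, $\beta=1$, and $\alpha=p$. Both degree sums are $2m$, and $\mathcal E\le0$ by \eqref{eq:cm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $S_p(G)\le B$, then Proposition~\ref{prop:colex} shows that $G$ has at most $m$ edges. Hence $k_t(G)\le k_t(L_m)$, and $L_m$ attains equality.
\end{proof}

\section{The maximum number of \texorpdfstring{$t$}{t}-cliques for \texorpdfstring{$1<p\le t-1$}{intermediate p}}\label{sec:second}

We now prove Theorem~\ref{thm:second}. Put
\[
c(x)=pn^{p-1}x+x^p,\qquad \Psi(z)=\max\biggl\{\frac{c^{-1}(z)^{t-1}}{(t-1)!},\ \frac{z^{t/(p+1)}}{t!}\biggr\}.
\]
Since $R<(n+1)n^p-n(n-1)^p\le(p+1)n^p$, we have $a<n$. Also, $R\to\infty$ forces $n\to\infty$ and $\Psi(R)\to\infty$.

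Both $L_{\binom n2+\lfloor a\rfloor}$ and $K_n\cup K_{\lfloor R^{1/(p+1)}\rfloor}$ have $S_p\le B$. The better of the two has $\binom nt+(1-o(1))\Psi(R)$ cliques of order $t$, which proves the lower bound.

If $p=t-1$, then Theorem~\ref{thm:cdsy} gives $M_p(B)\le\binom nt+R/t!$, because $u(u-1)^{t-1}-t!\binom ut$ is increasing for $u\ge t$. This settles that case.

From now on let $1<p<t-1$. Consider a sequence of values of $B$ with $R\to\infty$, together with extremal graphs $G$. Passing to a subsequence, we may assume that $R/n^p$ converges. We have $k_t(G)\ge\binom nt$ and $S_p(G)\le(1+o(1))n^{p+1}$.

\subsection{An almost complete subgraph}

\begin{claim}\label{cl:stable}
There is a set $Q_0$ of $(1+o(1))n$ vertices, each of which has $o(n)$ non-neighbors in $Q_0$. For every fixed $\eta>0$, only $o(n)$ vertices outside $Q_0$ have degree at least $\eta n$.
\end{claim}

\begin{proof}
As in \cite{cdsy}, sample an ordered $t$-clique uniformly. Let $\pi$ be the common distribution of its coordinates, and put $y_v=n\pi_v$. All sums below run over the support of $\pi$. Subadditivity of entropy gives $-t\sum\pi_v\log\pi_v\ge\log(t!\,k_t(G))\ge t\log n-o(1)$. Therefore
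\[
\sum\pi_v\log y_v\le o(1).
\]
The vertex $v$ lies in $t\pi_vk_t(G)$ cliques of order $t$, so $\deg(v)^{t-1}\ge t!\,\pi_vk_t(G)\ge(1-o(1))n^{t-1}y_v$. With $\beta=1-p/(t-1)>0$, the bound on $S_p(G)$ now gives $\sum\pi_vy_v^{-\beta}\le1+o(1)$. Consequently
\[
\sum\pi_v\bigl(y_v^{-\beta}-1+\beta\log y_v\bigr)\le o(1).
\]
The function $y^{-\beta}-1+\beta\log y$ is nonnegative, and it is bounded away from zero outside any neighborhood of $1$. So there is a set $Q_0$ with $\pi(Q_0)=1-o(1)$ on which $y_v=1+o(1)$ uniformly.

This set has $(1+o(1))n$ vertices and contains a $1-o(1)$ fraction of the $t$-cliques of $G$. It therefore has $o(n^2)$ non-edges. Deleting $o(n)$ of its vertices gives the first assertion. The remaining vertices contribute at least $(1-o(1))n^{p+1}$ to $S_p(G)$. So all other vertices contribute $o(n^{p+1})$, which gives the second assertion.
\end{proof}

Fix a small $\varepsilon>0$. Constants in $O(\cdot)$ depend only on $p$ and $t$, while $O_\varepsilon(\cdot)$ and $o(\cdot)$ may also depend on $\varepsilon$. Let $Q\supseteq Q_0$ be the set of vertices with at least $(1-\varepsilon)n$ neighbors in $Q_0$. By Claim~\ref{cl:stable}, $|Q|=n-j$ for an integer $j=o(n)$, possibly negative. Every vertex of $Q$ has at most $2\varepsilon n$ non-neighbors in $Q$.

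Let $f$ be the number of non-edges inside $Q$, and let $K$ be the number of $t$-cliques not contained in $Q$. For $v\notin Q$, let $a_v$ and $b_v$ count its neighbors inside and outside $Q$, respectively. Note that $a_v\le(1-\varepsilon/2)n$. Define
\[
\rho_v=c(a_v)+b_v^p,\qquad R'=\sum_{v\notin Q}\rho_v,\qquad X=\sum_{v\notin Q}a_v,
\]
and normalize by
\[
\hat R=\frac R{n^p},\quad \hat R'=\frac{R'}{n^p},\quad \hat f=\frac fn,\quad
\hat K=\frac{(t-1)!\,K}{n^{t-1}},\quad \hat g=\frac{(t-1)!}{n^{t-1}}\biggl(k_t(G)-\binom nt\biggr).
\]

By convexity, the vertices of $Q$ contribute at least $|Q|(|Q|-1)^p+p(|Q|-1)^{p-1}(X-2f)$ to $S_p(G)$. Each $v\notin Q$ contributes at least $a_v^p+b_v^p$. Hence
\begin{equation}\label{eq:cost}
(1-o(1))\hat R'\le\hat R+(p+1+o(1))j+(2p+o(1))\hat f.
\end{equation}
Every non-edge in $Q$ extends to at least $(1-O(\varepsilon))n^{t-2}/(t-2)!$ subsets of $Q$ of size $t$ that contain no other non-edge. Hence
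\begin{equation}\label{eq:count}
0\le\hat g\le\hat K-(1+o(1))j-(1-O(\varepsilon))(t-1)\hat f.
\end{equation}

\subsection{Cliques not contained in \texorpdfstring{$Q$}{Q}}

\begin{claim}\label{cl:size}
We have $\hat f\le2\hat R$ and $\hat R'+|j|=O_\varepsilon(\hat R)$.
\end{claim}

\begin{proof}
We first show that there is $\delta=\delta(\varepsilon)>0$ with
\begin{equation}\label{eq:linear}
\hat K\le\frac{1-\delta}{p+1}\hat R'.
\end{equation}
Assign each clique counted by $K$ to a vertex of least degree among its vertices outside $Q$. Let $\kappa_v$ be the number of cliques assigned to $v$, multiplied by $(t-1)!/n^{t-1}$. Fix $\eta>0$ with $2^p\eta^{t-1-p}\le1/(2p+2)$, and note that $\deg(v)^p\le2^p\rho_v$.
\begin{itemize}
\item If $\deg(v)<\eta n$, then $\kappa_v\le(\deg(v)/n)^{t-1}\le\frac12\cdot\frac{\rho_v}{(p+1)n^p}$.
\item If $\deg(v)\ge\eta n$, then by Claim~\ref{cl:stable} only $o(n)$ vertices outside $Q$ can occur in cliques assigned to $v$. So $\kappa_v\le x^{t-1}+o(1)$, where $x=a_v/n\le1-\varepsilon/2$. Since $\rho_v/n^p\ge\max\{(p+1)x^p,(\eta/2)^p\}$, we get $\kappa_v\le\bigl((1-\varepsilon/2)^{t-1-p}+o(1)\bigr)\frac{\rho_v}{(p+1)n^p}$.
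\end{itemize}
Summing over $v$ proves \eqref{eq:linear}.

Put $W=\hat R+\hat R'+\hat f$. Then $|j|=O(W)$: use \eqref{eq:cost} if $j<0$, and use \eqref{eq:count} and \eqref{eq:linear} if $j>0$. Multiply \eqref{eq:count} by $p+1$, add \eqref{eq:cost}, and apply \eqref{eq:linear}. This gives
\[
\delta\hat R'+\bigl((1-O(\varepsilon))(t-1)(p+1)-2p\bigr)\hat f\le\hat R+o(W).
\]
As $(t-1)(p+1)-2p\ge2$, the coefficient of $\hat f$ is at least $1$ for small $\varepsilon$. Thus $\delta\hat R'+\hat f\le2\hat R$ for large $n$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:mixed}
With $R_2=\sum_{v\notin Q}b_v^p$, we have
\[
K\le\sum_{v\notin Q}\frac{a_v^{t-1}}{(t-1)!}+\frac{R_2^{t/(p+1)}}{t!}+o(\Psi(R)).
\]
\end{claim}

\begin{proof}
The first term bounds the number of cliques with exactly one vertex outside $Q$. By Lemma~\ref{lem:spectral}, the second bounds the number of cliques in $G-Q$. To count the others, put $s=R^{1/(p+1)}$. Claim~\ref{cl:size} and the inequality $R\le(p+1)n^{p-1}a$ give
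\[
X=O_\varepsilon(a),\qquad R_2=O_\varepsilon(s^{p+1}).
\]

A $t$-clique with at least two vertices on each side is the union of at most $t-2$ edges leaving $Q$. There are at most $X^{t-2}$ such cliques.

Now let $x\in Q$ have $z_x$ neighbors outside $Q$. By H\"older's inequality, the number of edges among these neighbors is at most
\[
\min\bigl\{z_x^2,\ z_x^{1-1/p}R_2^{1/p}\bigr\}=O_\varepsilon(sz_x).
\]
Here we use the first bound when $z_x\le s$ and the second otherwise. Since $\sum_xz_x=X$, the number of cliques with exactly one vertex in $Q$ is $O_\varepsilon(s\sum_xz_x^{t-2})=O_\varepsilon(sX^{t-2})$.

Together these two types contribute $O_\varepsilon(sa^{t-2})=O_\varepsilon\bigl(\Psi(R)^{\frac1t+\frac{t-2}{t-1}}\bigr)=o(\Psi(R))$.
\end{proof}

\subsection{Proof of the upper bound}

\paragraph{Case 1: $\hat R\to0$.}
Claim~\ref{cl:size} gives $j=0$ for large $n$, as well as $f=o(n)$. So \eqref{eq:cost} gives
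\[
R'\le(1+o(1))R+O(n^{p-1}f)=o(n^p).
\]
The ratio $\Psi(z)/z$ is increasing, so $\Psi$ is superadditive. Claim~\ref{cl:mixed} therefore gives $K\le\Psi(R')+o(\Psi(R))$.

As $c^{-1}$ is concave and vanishes at $0$, we have $\Psi((1+o(1))R)=(1+o(1))\Psi(R)$. On an interval $[0,o(n^p)]$, both functions in the definition of $\Psi$ have derivative $o(n^{t-1-p})$. Hence
\[
K\le(1+o(1))\Psi(R)+o(n^{t-2})f.
\]
The last term is absorbed by the negative term in \eqref{eq:count}. Thus $k_t(G)\le\binom nt+(1+o(1))\Psi(R)$.

\paragraph{Case 2: $\hat R$ has a positive limit.}
Now $a=\Theta(n)$. Since $pt/(p+1)<t-1$, we have $R_2^{t/(p+1)}=o(n^{t-1})$, and $\Psi(R)=a^{t-1}/(t-1)!$ for large $n$. Define $\psi\colon\mathbb R\to\mathbb R$ by
\[
\psi(px+x^p)=x^{t-1}\quad(0\le x\le1),\qquad \psi(z+p+1)=\psi(z)+1.
\]
On $[0,p+1]$ its derivative is $\frac{(t-1)x^{t-2}}{p(1+x^{p-1})}$, which increases from $0$ to $\frac{t-1}{2p}$. So $\psi$ is increasing and $\frac{t-1}{2p}$-Lipschitz. It is also superadditive: by convexity, two arguments in $[0,p+1]$ can be moved apart, keeping their sum fixed, until one is an endpoint.

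Claim~\ref{cl:mixed} now gives $\hat K\le\sum_v\psi(c(a_v)/n^p)+o(1)\le\psi(\hat R')+o(1)$. By Claim~\ref{cl:size}, the quantities $j$, $\hat R'$, and $\hat f$ are bounded. Using \eqref{eq:count} and then \eqref{eq:cost}, we obtain
\begin{align*}
\hat g&\le\psi\bigl(\hat R'-(p+1)j\bigr)-(1-O(\varepsilon))(t-1)\hat f+o(1)\\
&\le\psi(\hat R+2p\hat f)-(1-O(\varepsilon))(t-1)\hat f+o(1)\\
&\le\psi(\hat R)+O(\varepsilon\hat f)+o(1).
\end{align*}
Here $\psi(\hat R)=(a/n)^{t-1}$ and $\hat f\le2(p+1)$. Letting $\varepsilon\to0$ completes the proof of Theorem~\ref{thm:second}.\qed

\section{The maximum number of \texorpdfstring{$t$}{t}-cliques for several norms}\label{sec:several}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:two}}{Theorem 5}}

Suppose that $t!\,k_t(G)>hu^t+r^t$. By Lemma~\ref{lem:spectral}, there is $0<\theta<1$ such that the multiset $X=\{\theta|\lambda_i|:\lambda_i\ne0\}$ satisfies $\sum x^t=hu^t+r^t$. Let $Y$ consist of $h$ copies of $u$, together with $r$ if $r>0$. Apply Lemma~\ref{lem:sign} with $y_1=y_2=u$ and $\beta=t$, taking $\alpha=p+1$ if $\mathcal E\le0$ and $\alpha=q+1$ otherwise. With Lemma~\ref{lem:spectral} this gives
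\[
S_{\alpha-1}(G)\ge\sum_i|\lambda_i|^\alpha>\sum_{x\in X}x^\alpha\ge hu^\alpha+r^\alpha,
\]
contrary to the hypothesis.\qed

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:all}}{Theorem 4}}

Write $N=k_t(G)$. We may assume that $N$ is large in terms of $t$, since otherwise the empty graph works for a suitable $c_t$. It is enough to treat finite $p$, as the case $p=\infty$ follows by taking a limit. We prove two families of lower bounds on $S_p(G)$. The first suits large cliques and the second suits small ones.

\begin{claim}\label{cl:large}
There are an integer $h\ge1$ and reals $0\le r<u$ such that $hu^t+r^t=t!\,N$ and
\[
S_p(G)\ge hu^{p+1}+r^{p+1}\qquad\text{for all }p\ge1.
\]
\end{claim}

\begin{proof}
Put $T=t!\,N$. Choose $0<\theta\le1$ so that $X=\{\theta|\lambda_i|:\lambda_i\ne0\}$ satisfies $\sum x^t=T$. For $0<u\le T^{1/t}$, set $h=\lfloor T/u^t\rfloor$ and $r=(T-hu^t)^{1/t}$.

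The quantity $hu^t\log u+r^t\log r$ is continuous in $u$, including at the points where $h$ jumps. It is at most $T\log u$, so it tends to $-\infty$ as $u\to0$. At $u=T^{1/t}$ it equals $T\log T^{1/t}\ge\sum x^t\log x$. Choose $u$ for which it equals $\sum x^t\log x$.

Take $Y$ as in the proof of Theorem~\ref{thm:two}. Lemma~\ref{lem:sign} applies with $\beta=t$ and $\mathcal E=0$, and hence with every $\alpha>0$. Lemma~\ref{lem:spectral} finishes the proof.
\end{proof}

For vertices of degree at least $t-1$, let $w_v=\binom{\deg(v)}{t-1}$, so that $\sum w_v\ge tN$. Define $d_*\ge t-1$ by
\[
\log d_*=\frac{\sum w_v\log\deg(v)}{\sum w_v},
\]
and put $d=\lfloor d_*\rfloor$.

\begin{claim}\label{cl:small}
For all $p>0$ we have $S_p(G)\ge t!\,Nd_*^{p+1-t}$. Moreover, there is a disjoint union $H$ of copies of $K_{d+1}$ and $K_{d+2}$ such that $k_t(H)\ge N-2\binom{d+2}t$ and $S_p(H)\le S_p(G)$ for all $p>0$.
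\end{claim}

\begin{proof}
For $x\ge t-1$ let
\[
\phi_p(x)=\frac{x^p}{\binom x{t-1}}=(t-1)!\,x^{p+1-t}\prod_{i=1}^{t-2}\Bigl(1-\frac ix\Bigr)^{-1}.
\]
Then $S_p(G)\ge\sum w_v\phi_p(\deg(v))$. The first assertion follows from $\phi_p(x)\ge(t-1)!\,x^{p+1-t}$ and the weighted AM--GM inequality.

Expanding the product writes $\phi_p$ as a series of powers of $x$ with nonnegative coefficients. So $\phi_p$ is convex in $\log x$, and the affine function of $\log x$ that agrees with it at $d$ and $d+1$ is at most $\phi_p$ at every integer $x\ge t-1$. Write $\log d_*=(1-\sigma)\log d+\sigma\log(d+1)$, where $0\le\sigma<1$. Then
\[
S_p(G)\ge tN\bigl((1-\sigma)\phi_p(d)+\sigma\phi_p(d+1)\bigr).
\]
Since $S_p(K_{x+1})=t\phi_p(x)\binom{x+1}t$, we may take $H$ to consist of $\lfloor(1-\sigma)N/\binom{d+1}t\rfloor$ copies of $K_{d+1}$ and $\lfloor\sigma N/\binom{d+2}t\rfloor$ copies of $K_{d+2}$.
\end{proof}

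Let $D=\lceil N^{1/(t+1)}\rceil$. Both $D^t$ and $N/D$ are $O(N^{1-1/(t+1)})$, where the implied constants now depend only on $t$. We also use that $t!\binom{\lfloor x\rfloor}t\ge x^t-t^2x^{t-1}$ for $x\ge0$. There are three cases.
\begin{itemize}
\item If $d_*\le D$, take $H$ from Claim~\ref{cl:small}. Then $k_t(H)\ge N-O(D^t)$.
\item If $u\ge D$, take $H=hK_{\lfloor u\rfloor}\cup K_{\lfloor r\rfloor}$. Claim~\ref{cl:large} gives $S_p(H)\le S_p(G)$ for all $p\ge1$, and $k_t(H)\ge N-O(hu^{t-1})\ge N-O(N/D)$.
\item If $u<D<d_*$, let $H$ consist of $\lfloor t!\,N/D^t\rfloor$ copies of $K_D$. Then $k_t(H)\ge N-O(N/D+D^t)$ and $S_p(H)\le t!\,ND^{p+1-t}$. For $p\ge t-1$, the last expression is at most $t!\,Nd_*^{p+1-t}\le S_p(G)$ by Claim~\ref{cl:small}. For $1\le p\le t-1$, it is at most $(hu^t+r^t)u^{p+1-t}\le hu^{p+1}+r^{p+1}\le S_p(G)$ by Claim~\ref{cl:large}.
\end{itemize}
In each case $H$ has the required form, and Theorem~\ref{thm:all} follows.\qed

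\section{Concluding remarks}\label{sec:remarks}

We have not proved Theorem~\ref{thm:all} for exponents below $1$, although we expect it to hold for all $p>0$. The second inequality of Lemma~\ref{lem:spectral} fails in that range, for instance for dense random graphs. Claim~\ref{cl:small} does cover all $p>0$, with error $O(d_*^t)$. So what remains of the asymptotic form of Question~\ref{q:two} is the case where $p<1$, $q>t-1$, and the expected extremal graph consists of boundedly many large cliques.

We also have no exact formula for $M_p(B)$ when $p>1$. Even when the attached vertex wins in Theorem~\ref{thm:second}, a colex graph need not be exactly optimal. Let $G$ be $K_{n+1}$ with two disjoint edges removed. By strict convexity, removing two adjacent edges instead gives a larger value of $S_p$. So the best colex graph for $B=S_p(G)$ misses at least three edges of $K_{n+1}$, and for large $n$ it has fewer $t$-cliques than $G$.

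\end{document}
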